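# One jump suffices: a short proof of Wang's gradient estimate for Ornstein–Uhlenbeck jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang gave uniform gradient estimates for Lévy-driven Ornstein–Uhlenbeck semigroups under a lower bound on the Lévy measure involving a Bernstein function. We give a short elementary proof of a stronger estimate. The lower bound is a mixture of uniform distributions on balls. We select the jump drawn from the largest ball and condition on everything else. The same argument covers every drift matrix, truncation radius and time. It removes the additive terms from Wang's bounds, improves the constants, and needs only that the Bernstein function is nondecreasing and concave.

## 1. Introduction

Let $L$ be a Lévy process on $\mathbb R^d$ with Lévy measure $\nu$ and arbitrary drift and Gaussian part. Let $A$ be a real $d\times d$ matrix. The solution of $dX_t=AX_t\,dt+dL_t$ started at $x$, and its semigroup, are

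$$
X_t^x=e^{tA}x+\int_0^t e^{(t-s)A}\,dL_s,\qquad P_tf(x)=\mathbb E f(X_t^x).
$$

Throughout, $f$ is bounded and Borel. As in [10], we set

$$
|\nabla\varphi|(x)=\limsup_{y\to x}\frac{|\varphi(y)-\varphi(x)|}{|y-x|},
$$

so $\|\nabla\varphi\|_\infty$ is at most the Lipschitz constant $\operatorname{Lip}(\varphi)$. We write $B$ for the open unit ball and $v_d=\pi^{d/2}/\Gamma(d/2+1)$ for its volume, with $v_0=1$.

The hypothesis is

$$
\nu(dz)\ \ge\ |z|^{-d}S(|z|^{-2})\,\mathbf 1_{\{|z|<r_0\}}\,dz \tag{H}
$$

for some $r_0\in(0,\infty]$ and some function $S\ge0$. Put

$$
\alpha(t)=\int_0^\infty \frac{e^{-tS(r)}}{\sqrt r}\,dr,\qquad
\lambda_0=\int_{\mathbb R^d}(r_0\vee|z|)^{-d}S\big((r_0\vee|z|)^{-2}\big)\,dz,
$$

$$
c_0=\int_{\{|z|\le e^{-\|A\|}\}}(1-\cos z_1)|z|^{-d}\,dz,
$$

with $\lambda_0=0$ if $r_0=\infty$. A bound containing an infinite factor is read as vacuous.

### The known result

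**Theorem W** (Wang [10, Theorem 1.1]). *Assume (H), where $S$ is a Bernstein function with $S(0)=0$. Let $\theta\in\mathbb R$ satisfy $\langle Ax,x\rangle\le-\theta|x|^2$ for all $x$. There is $c_1=c_1(d,\theta)$ such that, for all $t>0$,*

$$
\|\nabla P_tf\|_\infty\le \|f\|_\infty\,c_1e^{\lambda_0(t\wedge1)-\theta^+t}
\Big\{\alpha\big(c_0(t\wedge1)\big)+\frac{(t\wedge1)S(r_0^{-2})}{r_0}\Big\}. \tag{W1}
$$

*If $A=0$, there is $c_1=c_1(d)$ such that, for all $t>0$,*

$$
\|\nabla P_tf\|_\infty\le \|f\|_\infty\,e^{\lambda_0t}
\Big\{\frac{\alpha(c_0t)}{\sqrt{2\pi}}+\frac{c_1(1-e^{-\lambda_0t})S(r_0^{-2})}{r_0\lambda_0}\Big\}. \tag{W2}
$$

*The second term in each pair of braces is $0$ when $r_0=\infty$.*

The argument in [10] first splits off a subordinate Brownian motion when $r_0=\infty$. For finite $r_0$, it adds a compound Poisson process and then removes it by a perturbation identity. The error is controlled by a Bismut-type derivative formula, which rests on a random-shift formula from [11]. The cases $A\ne0$ and $t>1$ take further steps.

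Several later papers give related estimates.

- Böttcher, Schilling and J. Wang [2] treat $A=0$, $r_0=\infty$, with different constants. They use reflection coupling together with the splitting from [10].
- Schilling, Sztonyk and J. Wang [8], and Schilling and J. Wang [9], use Fourier estimates for derivatives of densities. They allow singular Lévy measures, but impose growth and regularity conditions on the symbol that Theorem W does not assume.
- F.-Y. Wang [12] obtains a derivative formula from the Mecke identity and allows non-Bernstein $S$. His explicit bound under (H) has a different rate function which, as he notes, is not sharp in the stable case.
- Luo and J. Wang [5], and Liang, Schilling and J. Wang [4], use coupling operators to obtain regularity estimates for nonlinear drifts.

I know of no previous simpler proof of the whole of Theorem W.

### What is new

For an interval $I\subset[0,\infty)$, put $K_I=\sup_{s\in I}\|e^{sA}\|$.

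**Theorem 1.** *Assume (H), where $S:[0,\infty)\to[0,\infty)$ is nondecreasing and concave with $S(0)=0$. For every $t>0$ and every interval $I\subset[0,t]$ of length $h>0$,*

$$
\operatorname{Lip}(P_tf)\ \le\ \frac{K_I}{2\sqrt\pi}\;e^{\lambda_0h}\;\alpha\Big(\frac{v_d\,h}{4}\Big)\,\|f\|_\infty. \tag{1}
$$

This implies Theorem W with the following improvements.

- The second terms in (W1) and (W2) can be deleted.
- The constant $c_0$ can be replaced by the larger constant $v_d/4$, which does not depend on $A$.
- In (W1) one can take $c_1=e^{|\theta|}/(2\sqrt\pi)$ in every dimension. In (W2), $1/\sqrt{2\pi}$ becomes $1/(2\sqrt\pi)$.

The main contribution is the proof, given in Sections 2 and 3. It uses no subordination, derivative formula, Fourier inversion or coupling process. Apart from elementary properties of Poisson processes, it needs one fact about Lévy processes:

> If $\mu\le\nu$ is a finite measure, then $L$ has the law of the sum of a compound Poisson process with Lévy measure $\mu$ and an independent Lévy process.

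This is immediate from the Lévy–Khintchine formula [7, Theorem 8.1]. Subtracting $\int(e^{i\langle u,z\rangle}-1)\,\mu(dz)$ from the symbol of $L$ leaves a Lévy symbol with Lévy measure $\nu-\mu$.

The individual ingredients have precedents. Writing a unimodal density as a mixture of uniform densities goes back to Khinchine. Extracting regularity from jumps with a good law is standard; see [1, 3, 6]. Transferring a shift of the starting point to a jump is used in [10, 11], and conditioning on random scales is used in [13]. The observation here is that the single jump with the largest mixing radius already gives the full theorem, including its constants.

## 2. The largest ball

Put $\kappa_d=2v_{d-1}/v_d$. If $U$ is uniform on $B$ and $F$ is bounded and Borel, then

$$
|\mathbb EF(U+a)-\mathbb EF(U+b)|\le\kappa_d\,\|F\|_\infty\,|a-b|,\qquad a,b\in\mathbb R^d. \tag{2}
$$

Indeed, each line parallel to $a-b$ meets the symmetric difference of $B+a$ and $B+b$ in a set of length at most $2|a-b|$. The lines that meet it lie in a cylinder of cross-section $v_{d-1}$. So the symmetric difference has volume at most $2v_{d-1}|a-b|$, which gives (2).

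**Proposition 2.** *Suppose $\nu(dz)\ge\rho(|z|)\,dz$, where $\rho:(0,\infty)\to[0,\infty)$ is nonincreasing and right-continuous. Put*

$$
M(r)=\int_{\mathbb R^d}\rho(r\vee|z|)\,dz,\qquad r>0.
$$

*Then, for every interval $I\subset[0,t]$ of length $h>0$,*

$$
\operatorname{Lip}(P_tf)\le\kappa_d\,K_I\,\|f\|_\infty\int_0^\infty e^{-hM(1/u)}\,du. \tag{3}
$$

*Proof.* Since $\nu$ is finite away from the origin, $M(r)<\infty$ and $\rho$ vanishes at infinity. We may assume that the integral in (3) is finite. As $M$ is nonincreasing, this forces $M(r)\to\infty$ as $r\downarrow0$.

**Step 1: decompose into balls.** Define a measure on $(0,\infty)$ by $m(da)=v_da^d\,(-d\rho(a))$. For $r>0$,

$$
\rho(r\vee|z|)=\int_{(r,\infty)}\frac{\mathbf 1_{\{|z|<a\}}}{v_da^d}\,m(da). \tag{4}
$$

The integrand is the density of $aU$. Integrating in $z$ gives $m((r,\infty))=M(r)$.

Fix $\varepsilon>0$ with $M(\varepsilon)>0$, and split off the finite measure $\rho(\varepsilon\vee|z|)\,dz\le\nu$. By (4), we may realize $L$ as

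$$
L_s=L'_s+\sum_{i:\,\tau_i\le s}R_iU_i.
$$

Here $L'$ is a Lévy process and $(\tau_i)$ is the sequence of arrival times of a Poisson process of rate $M(\varepsilon)$. Each radius $R_i$ has law $m|_{(\varepsilon,\infty)}/M(\varepsilon)$, and each $U_i$ is uniform on $B$. The two processes and all the variables $R_i,U_i$ are mutually independent.

**Step 2: use one jump.** Let $G$ be the event that some $\tau_i$ lies in $I$, so that $\mathbb P(G^c)=e^{-hM(\varepsilon)}$. On $G$, let $J$ be the least index that maximizes $R_i$ among the indices with $\tau_i\in I$. The event $\{J=j\}$ depends only on the times and radii. On this event,

$$
X_t^x=Y_j+R_je^{(t-\tau_j)A}\Big(U_j+\frac{e^{\tau_jA}x}{R_j}\Big),
$$

where

$$
Y_j=\int_0^te^{(t-s)A}\,dL'_s+\sum_{i\ne j:\,\tau_i\le t}e^{(t-\tau_i)A}R_iU_i
$$

involves neither $x$ nor $U_j$. Condition on everything except $U_j$, and apply (2) to $F(w)=f(Y_j+R_je^{(t-\tau_j)A}w)$. This gives

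$$
\big|\mathbb E[f(X_t^x)-f(X_t^y);\,J=j]\big|
\le\kappa_dK_I\|f\|_\infty|x-y|\;\mathbb E[R_j^{-1};\,J=j].
$$

Summing over $j$ and adding the contribution of $G^c$, we get

$$
|P_tf(x)-P_tf(y)|\le\|f\|_\infty\Big(\kappa_dK_I|x-y|\;\mathbb E[R_J^{-1};G]+2e^{-hM(\varepsilon)}\Big). \tag{5}
$$

**Step 3: estimate the largest radius.** For $r>\varepsilon$, the number of indices with $\tau_i\in I$ and $R_i>r$ is Poisson with mean $hM(r)$. Hence

$$
\mathbb P(G,\ R_J\le r)\le e^{-hM(r)}.
$$

This also holds for $r\le\varepsilon$, since the left side is then zero. Therefore

$$
\mathbb E[R_J^{-1};G]=\int_0^\infty\mathbb P(G,\ R_J\le1/u)\,du\le\int_0^\infty e^{-hM(1/u)}\,du.
$$

Insert this in (5) and let $\varepsilon\downarrow0$. ∎

## 3. Proofs of the theorems

**Proof of Theorem 1.** We may assume $\lambda_0<\infty$. The function $g(a)=a^{-d}S(a^{-2})$ is continuous and nonincreasing on $(0,\infty)$; set $g(\infty)=0$. We apply Proposition 2 with $\rho=g\,\mathbf 1_{(0,r_0)}$.

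For all $r>0$ and $z\in\mathbb R^d$,

$$
\rho(r\vee|z|)+g(r_0\vee|z|)\ \ge\ g(r\vee|z|)\ \ge\ \frac{r^2S(r^{-2})}{(r\vee|z|)^{d+2}}.
$$

For the first inequality, the first summand suffices if $r\vee|z|<r_0$, and the second suffices otherwise. The second inequality follows from concavity, in the form $S(qs)\ge qS(s)$ for $0\le q\le1$.

In polar coordinates, $r^2\int(r\vee|z|)^{-d-2}\,dz=v_d(1+d/2)$. Put $k=2(d+2)$. Integrating in $z$ and using concavity once more gives

$$
M(r)+\lambda_0\ \ge\ \frac{v_d}{4}\,k\,S(r^{-2})\ \ge\ \frac{v_d}{4}\,S(kr^{-2}). \tag{6}
$$

With the substitution $s=ku^2$, it follows that

$$
\int_0^\infty e^{-hM(1/u)}\,du
\le e^{\lambda_0h}\int_0^\infty e^{-v_dhS(ku^2)/4}\,du
=\frac{e^{\lambda_0h}}{2\sqrt k}\,\alpha\Big(\frac{v_dh}{4}\Big).
$$

Finally, log-convexity of $\Gamma$ gives $\Gamma(x+\frac12)^2\le\Gamma(x)\Gamma(x+1)=x\Gamma(x)^2$. Taking $x=(d+1)/2$, we obtain

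$$
\frac{\kappa_d}{2\sqrt k}
=\frac{\Gamma(\frac d2+1)}{\sqrt{\pi k}\;\Gamma(\frac{d+1}2)}
\le\sqrt{\frac{d+1}{4\pi(d+2)}}<\frac1{2\sqrt\pi}.
$$

Now (3) gives (1). ∎

**Proof of Theorem W.** Bernstein functions are nondecreasing and concave, so Theorem 1 applies. We have

$$
c_0\le\frac12\int_Bz_1^2|z|^{-d}\,dz=\frac1{2d}\int_B|z|^{2-d}\,dz=\frac{v_d}4.
$$

Since $\alpha$ is nonincreasing, $\alpha(v_dh/4)\le\alpha(c_0h)$.

If $A=0$, take $I=[0,t]$ in (1). This gives (W2).

In general, $\frac{d}{ds}|e^{sA}x|^2\le-2\theta|e^{sA}x|^2$, so $\|e^{sA}\|\le e^{-\theta s}$ for $s\ge0$. Let $h=t\wedge1$. Take $I=[t-h,t]$ if $\theta\ge0$, and $I=[0,h]$ if $\theta<0$. In both cases $K_I\le e^{|\theta|}e^{-\theta^+t}$. Thus (1) gives (W1) with $c_1=e^{|\theta|}/(2\sqrt\pi)$. ∎

## 4. Remarks

None of these remarks is needed for the proofs above.

**1. Classical differentiability.** If $\lambda_0$ and $\alpha(v_dh/4)$ are finite, then $P_tf\in C^1$, so the estimates also hold for the ordinary gradient.

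Indeed, since $k\ge2$, the first inequality in (6) shows that the integral in (3) stays finite when $h$ is replaced by $h/2$. Hence $P_{t/2}$ maps bounded Borel functions to Lipschitz functions. Put $\varphi=P_{t/2}f$, and let $\nabla\varphi$ be a bounded Borel version of its weak gradient. By Fubini's theorem, $P_tf=P_{t/2}\varphi$ has weak gradient $e^{tA^*/2}P_{t/2}(\nabla\varphi)$, which is continuous.

**2. How much one jump loses.** Take $A=0$, and let $L$ be the symmetric Cauchy process with $\nu(dz)=|z|^{-d-1}dz$. Its first coordinate at time $t$ is Cauchy with scale $\pi v_{d-1}t$. For $f(x)=\operatorname{sgn}x_1$ this gives

$$
\partial_1P_tf(0)=\frac{2}{\pi^2v_{d-1}t}.
$$

Here $M(r)=(d+1)v_d/r$, so (3) with $I=[0,t]$ gives the upper bound $2v_{d-1}/((d+1)v_d^2t)$. The ratio of the upper bound to this derivative is

$$
\frac{\pi^2v_{d-1}^2}{(d+1)v_d^2}\le\frac\pi2.
$$

So in this example Proposition 2 is sharp to within a factor $\pi/2$, for all times and in all dimensions.

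**3. The splitting step in the original argument.** Let $\eta$ be the symbol of $L$, so that $\mathbb Ee^{i\langle u,L_t\rangle}=e^{t\eta(u)}$. For $A=0$ and $r_0=\infty$, Section 4.1 of the arXiv version of [10] asserts that $\eta(u)+c_0S(|u|^2)$ is again a Lévy symbol. The representing measure given there depends on $u$, and the assertion can fail with this value of $c_0$.

Take $d=14$, $S(r)=1-e^{-r}+10^{-3}\sqrt r$, and equality in (H). The symbol $-c_0S(|u|^2)$ has Lévy density at least $c_0(4\pi)^{-7}e^{-|z|^2/4}$. By uniqueness in the Lévy–Khintchine formula, the assertion would imply

$$
c_0(4\pi)^{-7}e^{-|z|^2/4}\,|z|^{16}\ \le\ |z|^2S(|z|^{-2})\ \le\ 1+10^{-3}|z|,\qquad z\ne0.
$$

Since $1-\cos x\ge\frac{11}{24}x^2$ on $[-1,1]$, we have $c_0\ge\frac{11}{48}v_{14}=\frac{11}{48}\pi^7/7!$. At $|z|^2=32$, the left side is therefore at least $\frac{11}{12}\,8^8e^{-8}/7!>1.02$, while the right side is less than $1.01$. This is a contradiction.

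Our proof does not use this splitting, and it shows that Theorem W holds with its stated constants.

## References

1. V. Bally and Y. Qin, *Total variation distance between a jump-equation and its Gaussian approximation*, arXiv:2109.11208.
2. B. Böttcher, R. L. Schilling and J. Wang, *Constructions of coupling processes for Lévy processes*, Stochastic Process. Appl. 121 (2011); arXiv:1009.5511.
3. N. Fournier, *Smoothness of the law of some one-dimensional jumping S.D.E.s with non-constant rate of jump*, arXiv:0704.3922.
4. M. Liang, R. L. Schilling and J. Wang, *A unified approach to coupling SDEs driven by Lévy noise and some applications*, arXiv:1811.08477.
5. D. Luo and J. Wang, *Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises*, arXiv:1604.07206.
6. E. Priola and J. Zabczyk, *Densities for Ornstein–Uhlenbeck processes with jumps*, Bull. Lond. Math. Soc. 41 (2009), 41–50.
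7. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
8. R. L. Schilling, P. Sztonyk and J. Wang, *Coupling property and gradient estimates of Lévy processes via the symbol*, Bernoulli 18 (2012), 1128–1149; arXiv:1011.1067.
9. R. L. Schilling and J. Wang, *On the coupling property and the Liouville theorem for Ornstein–Uhlenbeck processes*, arXiv:1104.2166.
10. F.-Y. Wang, *Gradient estimate for Ornstein–Uhlenbeck jump processes*, Stochastic Process. Appl. 121 (2011); arXiv:1005.5023.
11. F.-Y. Wang, *Coupling for Ornstein–Uhlenbeck processes with jumps*, Bernoulli 17 (2011); arXiv:1002.2890.
12. F.-Y. Wang, *Derivative formula and Harnack inequality for linear SDEs driven by Lévy processes*, arXiv:1104.5531.
13. X. Zhang, *Derivative formula and gradient estimate for SDEs driven by α-stable processes*, arXiv:1204.2630.
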